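\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title{Instance-optimal prediction with limited expert advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many queries are needed, on a given stochastic instance, to do as well as the best of $K$ experts when several of them can be consulted on the same data point. For identifying the best expert under Gaussian losses, we answer this for every covariance matrix. As the error probability $\delta$ tends to zero, the optimal number of queries lies between $2H\log(1/\delta)$ and $4H\log(1/\delta)$, and both constants are sharp. Here $H$ is the least trace of an ellipsoid containing the loss differences divided by their gaps. This settles a question of Saad, Blanchard and Verzelen. The quantity $H$ can be smaller than the known pairwise bounds by a factor of order $K$. The proof rests on an exact identity, by which querying subsets is as efficient as making arbitrary linear measurements. Without knowledge of the covariance, and for Gaussian or arbitrary bounded losses, we attain $H$ non-asymptotically, up to logarithmic factors and a term of lower order in the inverse gaps. Finally, if the loss is Lipschitz and strongly convex and two experts may be averaged, the dependence on the covariance disappears: up to a logarithm, the sum of the inverse gaps suffices, with only two queries per round. We complement this with a lower bound that holds on each distribution.
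\end{abstract}

\section{Introduction and setting}

We work in the stochastic model of prediction with limited advice of Saad and Blanchard~\cite{SB21}. A target $Y$ is forecast by experts $F_1,\dots,F_K$, $K\ge2$, with values in a closed convex set $\mathcal X\subseteq\mathbb R^d$. Expert $i$ has loss $X_i=l(F_i,Y)$ and risk $R_i=\E X_i$. We write $*$ for a best expert, $\Delta_i=R_i-R_*$ for the gaps, and $\Sigma$ for the covariance matrix of $X=(X_1,\dots,X_K)$.

In round $t$, the learner uses past observations to choose a nonempty set $S_t$ of at most $m$ experts. It then sees their losses on a new independent data point. It eventually stops, having made $C=\sum_t|S_t|$ queries, and outputs a convex combination of at most $p$ experts. The case $m=K$ is the \emph{budgeted setting}. We speak of \emph{selection} when $p=1$ and of \emph{aggregation} when $p\ge2$. A strategy is \emph{$(\eps,\delta)$-sound} on a class of distributions if, for each of them, the probability that it stops with an output of risk above $R_*+\eps$ is at most $\delta$. We say \emph{$\delta$-sound} when $\eps=0$.

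This model describes the comparison of trained predictors whose evaluations are expensive. Such predictors tend to make similar errors, and evaluating them on common data should save queries. The question is how many. Up to a logarithmic factor, the bound of \cite[Theorem~4.1]{SB21} for the budgeted setting is
\begin{equation}\label{eq:old}
\sum_{i\ne *}\min\Big\{\Lambda_i,\frac B\eps\Big\},\qquad
\Lambda_i=\max\Big\{\frac{L^2\,\E\|F_i-F_*\|^2}{\Delta_i^2},\frac{B}{\Delta_i}\Big\},
\end{equation}
with $L$ and $B$ as in Assumption~\ref{a:convex} below. Their bound for $m=2$ is larger by a factor of up to $K$. Saad, Blanchard and Verzelen~\cite{SBV23} studied selection further, for bounded and for Gaussian losses. They left open the problem of finding a sharp lower bound for arbitrary covariance matrices.

We show that the answer is not a sum of pairwise terms. Put $\Delta_i^\eps=\max(\Delta_i,\eps)$ and define
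\begin{equation}\label{eq:H}
\Gamma_{ij}=\frac{\Cov(X_i-X_*,\,X_j-X_*)}{\Delta^\eps_i\Delta^\eps_j}\quad(i,j\ne*),\qquad
H_\eps=\max_{q}\Big(\tr\big[\diag(\sqrt q)\,\Gamma\,\diag(\sqrt q)\big]^{1/2}\Big)^2,
\end{equation}
where $q$ ranges over probability vectors. We write $H=H_0$. Our results are as follows.

\begin{itemize}
\item For Gaussian losses with any covariance, the optimal cost of $\delta$-sound selection is asymptotically between $2H\log(1/\delta)$ and $4H\log(1/\delta)$ (Theorems~\ref{th:sharp} and~\ref{th:low}). Section~\ref{sec:known} derives this from an exact solution of the underlying design problem.
\item In Section~\ref{sec:bud} we give a non-asymptotic algorithm that does not know the covariance. For Gaussian or bounded losses, its cost is $H_\eps$ plus a term for learning the dependence, up to logarithmic factors.
\item In Section~\ref{sec:two} we show that aggregation costs only $\sum_{i\neq*}B/\Delta_i^\eps$, up to a logarithm, even when $m=p=2$. This removes from the bounds of \cite{SB21} both the terms in $\Delta_i^{-2}$ and the extra factor $K$.
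\item Section~\ref{sec:low} contains the lower bounds. The two main ones hold on each individual instance.
\end{itemize}

Each upper bound uses one of three assumptions.

\begin{assumption}\label{a:gauss} The vector $X$ is Gaussian, possibly degenerate.\end{assumption}
\begin{assumption}\label{a:bound} The vector $X$ takes values in $[0,B]^K$.\end{assumption}
\begin{assumption}\label{a:convex} For each $y$, the function $l(\cdot,y)$ is $L$-Lipschitz and $l(\cdot,y)-\frac{\rho^2}{2}\|\cdot\|^2$ is convex. We then set $B=8L^2/\rho^2$.\end{assumption}

\noindent{\bf Remarks.} The first two are the models of \cite{SBV23}, and the third is that of \cite{SB21}. The third implies the second after subtracting $\min_x l(x,y)$ from the loss \cite[Lemma~B.1]{SB21}, which changes no loss difference. Throughout, $0<\delta<1/4$ and $0\le\eps\le B$. Cost bounds with $\eps=0$ concern instances with a unique best expert. The letter $c$ denotes absolute constants, and $c_0$ is a sufficiently large absolute constant used by the algorithms.

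\section{Discussion of related work}

\textbf{Fast rates with limited advice:} With full information, rates of order $1/T$ in deviation are due to Audibert~\cite{Aud07} and to Lecu\'e and Mendelson~\cite{LM09}. Saad and Blanchard obtained such rates with two queries per round~\cite{SB21}, and later proved constant regret bounds for individual sequences~\cite{SB23}. We take from \cite{SB21} the idea of averaging two distant experts that survive an elimination test. Knockout tournaments with growing sample sizes go back to~\cite{FRPU94}.

\textbf{Best arm identification:} For independent arms, the asymptotic cost is the value of an allocation problem~\cite{KCG16,GK16}. With joint queries, this problem has one variable for each of the $2^K-1$ subsets. The main bounds of \cite{SBV23} add up one pairwise comparison per arm, and a variant compares an arm with a convex combination of the others. Their lower bounds do not cover each covariance matrix. Allocation under correlated sampling is also studied in simulation~\cite{FHCX07}. We use three standard devices from the bandit literature: elimination with a new design in each phase~\cite{FJJR19}, exploration followed by verification~\cite{Kar16}, and parallel runs~\cite{CL15}.

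\textbf{Variance reduction:} Best linear estimators from groups of jointly sampled models are studied in~\cite{SU20}. Our estimator in Section~\ref{sec:bud} combines the telescoping sum of multilevel Monte Carlo~\cite{Gil08} with greedily chosen control variates, as in~\cite{BL10}. What we add is that this combination comes within logarithms of the best adaptive strategy in its leading term.

\textbf{Ellipsoids and determinantal sampling:} The least trace of an enclosing ellipsoid, and its dual formula, are known from factorization mechanisms in differential privacy; see~\cite{NT24}. Formula~\eqref{eq:dpp} for the mean projection under a determinantal point process appears in~\cite{DKM20}. We include short proofs of both. To our knowledge, their combination in Theorem~\ref{th:design} and its consequences for query complexity are new.

\section{The known covariance case}\label{sec:known}

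For a finite family $v=(v_i)$ in a Euclidean space, let
\[
h(v)=\min\{\tr M:\ M\succeq v_iv_i^\top\text{ for all }i\}.
\]
This semidefinite program minimizes the sum of the squared semi-axes of a centered ellipsoid containing all the $v_i$. Compressing $M$ to the span of the family shows that $h(v)$ depends only on its Gram matrix. Inverses below are taken on that span.

\begin{lemma}\label{lem:h}
For a probability vector $q$, let $Q_q=\sum_iq_iv_iv_i^\top$.
\begin{enumerate}
\item[(a)] $h(v)=\max_q(\tr Q_q^{1/2})^2$. For a maximizer $q$, the matrix $M=\sqrt{h(v)}\,Q_q^{1/2}$ is invertible and attains the minimum defining $h(v)$.
\item[(b)] If every $w_j$ lies in $\lambda$ times the convex hull of $\{\pm v_i\}$, then $h(w)\le\lambda^2h(v)$.
\item[(c)] $h(v)\le\sum_i\|v_i\|^2$, and $h(v)\le\dim(\operatorname{span}v)\max_i\|v_i\|^2$. If $v_i=\sum_{j=1}^kv_i^{(j)}$ for all $i$, then $h(v)\le k\sum_jh(v^{(j)})$.
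\item[(d)] For orthonormal vectors $e_j$ and any indices $i_j$, we have $\sum_j\ip{v_{i_j}}{e_j}^2\le h(v)$.
\end{enumerate}
\end{lemma}

By (a), $H_\eps$ is the value of $h$ on the random variables $(X_i-X_*-\Delta_i)/\Delta_i^\eps$, $i\neq*$, viewed as vectors of $L^2$. By (c), it never exceeds the pairwise sum $\sum_i\Gamma_{ii}$. Here are three examples in which all gaps equal $\Delta$.
\begin{itemize}
\item \emph{Independent losses} of unit variance. By (c) and (d), $H$ is of order $K/\Delta^2$.
\item \emph{Few common factors.} Let $X_i=R_i+\ip{a_i}{Z}+\sigma\xi_i$, with $Z\in\mathbb R^k$ and the $\xi_i$ independent and standard Gaussian, and $\|a_i\|\le1$. By (c), $H\le(8k+4K\sigma^2)/\Delta^2$. The pairwise sum is of order at least $K/\Delta^2$ when the other $a_i$ stay away from $a_*$.
\item \emph{A one-parameter grid.} Let the $X_i-X_*-\Delta$ be the values of a Brownian motion at the times $j2^{-k}$, $1\le j\le 2^k=K-1$. Each is a sum of at most one dyadic increment per scale, so (c) gives $H\le(k+1)^2/\Delta^2$. The pairwise sum equals $K/(2\Delta^2)$.
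\end{itemize}

Let $P_S$ be the orthogonal projection onto $\operatorname{span}(v_i:i\in S)$. If $Z$ is standard Gaussian, then observing $(\ip{v_i}{Z})_{i\in S}$ costs $|S|$ and has information matrix $P_S$. A learner who could measure $Z$ in any direction at unit cost could obtain any information matrix $M$ at cost $\tr M$. The next theorem shows that this freedom gains nothing.

\begin{theorem}[Exact design]\label{th:design}
For every finite family $v$,
\[
\min\Big\{\sum_{S\neq\emptyset}n_S|S|\ :\ n_S\ge0,\ \ \sum_{S\ne\emptyset}n_SP_S\succeq v_iv_i^\top\text{ for all }i\Big\}=h(v).
\]
Some minimizer is supported on linearly independent sets and satisfies
$\sum_Sn_S\le2\sqrt{h(v)/\pi}\,\max_i\|v_i\|$.
\end{theorem}

\begin{proof}
Since $\tr P_S\le|S|$, the minimum is at least $h=h(v)$. Take $q$ and $M$ from Lemma~\ref{lem:h}(a), and write $Q=Q_q$. For $t>0$, let $g_t(S)$ be the Gram determinant of $(\sqrt{tq_i}\,v_i)_{i\in S}$, with $g_t(\emptyset)=1$. Expansion in principal minors gives $\sum_Sg_t(S)=\det(I+tQ)$. Hence $\nu_t(S)=g_t(S)/\det(I+tQ)$ is a probability distribution on linearly independent sets.

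Adjoining a vector $x$ to $S$ multiplies the Gram determinant by $x^\top(I-P_S)x$. The same expansion for the enlarged family therefore gives
\[
\sum_Sg_t(S)\,x^\top(I-P_S)x=\det(I+tQ+xx^\top)-\det(I+tQ)=\det(I+tQ)\,x^\top(I+tQ)^{-1}x .
\]
As $x$ is arbitrary,
\begin{equation}\label{eq:dpp}
\sum_S\nu_t(S)P_S=tQ(I+tQ)^{-1}.
\end{equation}
We now mix over $t$. For $S\ne\emptyset$ put
\[
n_S=\frac{\sqrt h}{\pi}\int_0^\infty\nu_t(S)\,t^{-3/2}\,dt,
\]
which is finite because $\nu_t(S)=O(t)$ near zero. Apply the identity $\frac1\pi\int_0^\infty\frac{ty}{1+ty}t^{-3/2}dt=\sqrt y$ to the eigenvalues of $Q$. It gives $\sum_Sn_SP_S=\sqrt h\,Q^{1/2}=M$, so the design is feasible. Taking traces gives $\sum_Sn_S|S|=h$. Finally, $\nu_t(\emptyset)\ge e^{-t\tr Q}$, so
\[
\sum_Sn_S\le\frac{\sqrt h}\pi\int_0^\infty(1-e^{-t\tr Q})\,t^{-3/2}\,dt=2\sqrt{h\tr Q/\pi},
\]
and $\tr Q\le\max_i\|v_i\|^2$.
\end{proof}

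To observe loss differences, we must also query a reference expert in each round. This is the only loss with respect to the lower bound.

\begin{theorem}[Sharp asymptotic bound]\label{th:sharp}
Suppose Assumption~\ref{a:gauss} holds, and let $V=\max_i\Gamma_{ii}$. There are $\delta$-sound selection strategies, depending only on $\Sigma$ and $\delta$, such that on every instance
\[
\limsup_{\delta\to0}\frac{\E C}{\log(1/\delta)}\le 2H+2\min\Big\{H,\ 2\sqrt{HV/\pi}\Big\}\le4H .
\]
There are also strategies that do not know $\Sigma$, are $\delta$-sound on all Gaussian distributions, and for which this limit superior is at most $5H+cK$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:low} gives the lower bound $2H$. Thus the optimal constant is $(2+o(1))H$ whenever $V/H\to0$, that is, when no single comparison dominates the cost. The upper value $4H$ is attained too. For two independent experts of unit variance, the optimal constant is $8/\Delta^2$ \cite{KCG16}, and $H=2/\Delta^2$.
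\end{remark}

\section{Budgeted setting}\label{sec:bud}

We now turn to fixed $\delta$ and unknown covariance, and we allow non-Gaussian losses. Algorithm~\ref{alg:est} estimates all risk differences within a set $A$ of experts to accuracy $\eta$. A pilot sample identifies a few experts, called pivots, whose losses predict those of the others. Large samples are then spent on the pivots alone. Smaller samples correct the prediction errors.

\begin{algorithm}[ht]
\caption{Estimate$(A,\eta,\delta)$}\label{alg:est}
\begin{algorithmic}
\STATE Fix $b\in A$ and write $D_i=X_i-X_b$ for $i\in A$.
\FOR{$t=1,2,4,\dots$}
\STATE Query $A$ on $n_t=\lceil c_0t\log(2Kt/\delta)\rceil$ new rounds (the pilot sample).
\STATE Choose pivots greedily on this sample, until all residuals vanish. The $k$th pivot is an $i$ for which $D_i$ has the largest mean squared residual, denoted $\eta^2\sigma_k^2$, after least squares regression on a constant and the earlier pivots.
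\STATE Let $U(x)$ be the set of pivots with $\sigma_k^2>x$.
\STATE Exit with $\tau=t$ if $1+|U(t)|\le t$ (Assumption~\ref{a:gauss}), or if $1+|U(t)|\le(t\eta/B)^2$ (Assumption~\ref{a:bound}).
\ENDFOR
\STATE Put $J=\lceil\log_2K\rceil$ and $t_j=2^j\max(\tau,\sigma_1^2/K)$ for $0\le j\le J$ (with $\sigma_1=0$ if there is no pivot).
\STATE Let $f_{i,j}$ be the affine least squares predictor of $D_i$ from $(D_k)_{k\in U(t_j)}$, fitted on the last pilot sample. Under Assumption~\ref{a:bound}, clip it to $[-B,B]$. Put $f_{i,-1}=D_i$.
\FOR{$j=0,\dots,J$}
\STATE On $N_j=\lceil c_0Jt_j\log(4K/\delta)\rceil$ new rounds, query $A$ if $j=0$, and $U(t_{j-1})\cup\{b\}$ if $j\ge1$.
\STATE Let $m_{i,j}$ be the average of $f_{i,j-1}-f_{i,j}$ over these rounds. (If $j\geq1$ and $U(t_{j-1})=\emptyset$, make no query and put $m_{i,j}=0$.)
\ENDFOR
\STATE Return $\hat G_i=f_{i,J}+\sum_jm_{i,j}$ for $i\in A$. Here $f_{i,J}$ is a constant, since $U(t_J)=\emptyset$.
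\end{algorithmic}
\end{algorithm}

The selection strategy starts with all experts in $A$. In phase $k=0,1,\dots$ it calls Algorithm~\ref{alg:est} with accuracy $\eta_k=2^{-k}B$ and confidence parameter $\delta/((k+1)(k+2))$. It keeps the experts with $\hat G_i\le\min_j\hat G_j+2\eta_k$. It outputs a remaining expert as soon as only one is left or $4\eta_k\le\eps$. Lemma~\ref{lem:par} turns this into a strategy with bounded expected cost.

\begin{theorem}[Instance dependent bound for selection]\label{th:bud}
Suppose that Assumption~\ref{a:gauss} holds and all gaps are at most $B$, or that Assumption~\ref{a:bound} holds. There is an $(\eps,\delta)$-sound selection strategy, depending only on $(\eps,\delta,B)$ and on which assumption is made, such that
\[
\E C\le c\,\mathcal L^4\,(H_\eps+W)\log(1/\delta),\qquad
\mathcal L=\log\frac{2KB(1+H_\eps)}{\min_{i\ne*}\Delta_i^\eps}.
\]
With $r=\operatorname{rank}\Sigma$, the term $W$ is
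\[
W=\begin{cases}
K\big(1+\min\{\sqrt{H_\eps},\,r\}\big)&\text{under Assumption~\ref{a:gauss}},\\[3pt]
\displaystyle\sum_{i\ne*}\frac B{\Delta_i^\eps}\Big(1+\min\big\{(H_\eps\Delta_i^\eps/B)^{1/3},\sqrt r\big\}\Big)&\text{under Assumption~\ref{a:bound}}.
\end{cases}
\]
\end{theorem}

\begin{remark}
If $\Sigma$ is fixed and all gaps are divided by $s$, then $H$ is multiplied by $s^2$. Meanwhile $W$ stays bounded in the Gaussian case and is $O(s)$ in the bounded case. Lemma~\ref{lem:learn} shows that the Gaussian $W$ cannot be improved in general. For the Brownian grid, the cost is $\Delta^{-2}+K\Delta^{-1}$ up to logarithms, against $K\Delta^{-2}$ for pairwise comparisons.
\end{remark}

\paragraph{Proof sketch of Theorem~\ref{th:bud}.}
The $j$th correction has variance $O(t_j\eta^2)$, so about $t_j$ rounds estimate it. The $k$th pivot is therefore queried about $\sigma_k^2$ times. By Lemma~\ref{lem:h}(d), $\sum_k\sigma_k^2$ is at most the empirical value of $h$, whose expectation is $O(H_\eps)$. The exit rule makes the fitted predictors generalize, and its cost is $W$. The full proof is in Appendix~\ref{app:bud}.

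\section{Two queries per round ($m=p=2$)}\label{sec:two}

Under Assumption~\ref{a:convex}, strong convexity and the Lipschitz property give
\begin{equation}\label{eq:mid}
\E\, l\Big(\frac{F_i+F_j}2,Y\Big)\le\frac{R_i+R_j}2-\frac{\rho^2}8\E\|F_i-F_j\|^2\le\frac{R_i+R_j}2-\frac{\E(X_i-X_j)^2}{B}.
\end{equation}
Selection is expensive when good experts have very different losses. By \eqref{eq:mid}, the midpoint of two such experts beats the best expert, so an aggregation strategy may stop as soon as it finds them. Algorithm~\ref{alg:two} looks for such a pair among the matches of a knockout tournament. It is written for losses divided by $B$.

\begin{algorithm}[ht]
\caption{Tournament aggregation}\label{alg:two}
\begin{algorithmic}
\STATE \textbf{Input} $\eps$, $\delta$. Let $A$ be the set of all experts.
\FOR{$k=0,1,2,\dots$}
\STATE Put $\eta=2^{-k}$ and $\ell=\log(4K(k+1)(k+2)/\delta)$.
\STATE Run a knockout tournament on $A$, with at most one bye per stage. A match at stage $j\ge1$ queries its two experts on $\lceil c_0(3/2)^j\ell/\eta\rceil$ new rounds, and the smaller empirical risk wins.
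\STATE The \emph{margin} of a match is the absolute difference of the two empirical risks. Its \emph{width} is the maximum of $\eta$ and the empirical mean of the squared loss difference.
\STATE The \emph{path} of $i$ goes from $i$ to the expert that beat it, and so on up to the champion $b$. Let $\hat G_i$ be the sum of the margins on this path and $w_i$ the largest width ($\hat G_b=0$, $w_b=\eta$).
\STATE Set $A\gets\{i\in A:\hat G_i\le w_i/20\}$, and then $w\gets\max_{i\in A}w_i$.
\STATE If $w>2\eta$, find a match of width $w$ on the path of some $i\in A$, and return the midpoint of its two experts.
\STATE Otherwise, if $|A|=1$ or $\eta\le\eps$, return $F_b$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Instance dependent bound for aggregation]\label{th:two}
Suppose Assumption~\ref{a:convex} holds. With probability at least $1-\delta$, Algorithm~\ref{alg:two} returns a prediction of risk at most $R_*+\eps$ after at most
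\[
c\sum_{i\ne*}\frac B{\Delta_i^\eps}\,\log\Big(\frac K\delta\log\frac{4B}{\Delta_i^\eps}\Big)
\]
queries. There is also an $(\eps,\delta)$-sound strategy with $m=p=2$ that satisfies this bound in expectation.
\end{theorem}

\begin{remark}
Take $\eps=0$, all gaps equal to $\Delta$, and experts at constant distances. Up to logarithms, the bounds of \cite{SB21} are $K/\Delta^2$ in the budgeted setting and $K^2/\Delta^2$ for $m=2$. Theorem~\ref{th:two} gives $K/\Delta$ in both.
\end{remark}

\paragraph{Proof sketch of Theorem~\ref{th:two}.}
The errors along a path form a geometric series, so $\hat G_i$ estimates $R_i-R_b$ to within $w_i/20$. Every expert on the path of a survivor then has gap at most $3w/20$. If $w$ is large, the gain in \eqref{eq:mid} exceeds this. If not, all survivors have gap $O(\eta)$. The full proof is in Appendix~\ref{app:two}.

\section{Lower bounds}\label{sec:low}

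The first bound is the counterpart of Theorems~\ref{th:sharp} and~\ref{th:bud}. It applies even to strategies that know $\Sigma$.

\begin{theorem}[Selection]\label{th:low}
Let a selection strategy be $\delta$-sound on the Gaussian distributions with covariance $\Sigma$. On each of them that has a unique best expert,
\[
\E C\ge2H\log\frac1{2.4\,\delta}.
\]
\end{theorem}

The next two lemmas show that, for selection, there is a real cost both to not knowing $\Sigma$ and to limiting the number of queries per round.

\begin{lemma}[Unknown covariance]\label{lem:learn}
Let $r\ge\max(4,4\log K)$ be an integer. For every selection strategy that is $0.01$-sound on all Gaussian distributions, there is an instance with all gaps $0.1$, $\operatorname{rank}\Sigma\le r$ and $H\le400r^2$ on which $\E C\ge(K-1)r/8$.
\end{lemma}

\begin{lemma}[$m$ queries per round]\label{lem:cap}
For all $m$, $K$ and $\Delta>0$, there is a Gaussian instance with all gaps $\Delta$ and $H\le cm^2\log(K)/\Delta^2$ on which every $\delta$-sound selection strategy with at most $m$ queries per round has $\E C\ge\frac{K-1}{4\Delta^2}\log\frac1{2.4\delta}$.
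\end{lemma}

The last bound concerns aggregation. Let $R_\circ$ be the least risk of a convex combination of the experts. Here the strategy may use any $m$ and $p$, and it sees $Y$ and the queried forecasts themselves.

\begin{theorem}[Aggregation]\label{th:lowagg}
Consider the squared loss with $Y$ and all $F_i$ in $[0,1]$, and a strategy that is $(\eps,\delta)$-sound on all such distributions. On each of them, with $G_i=\Delta_i+\eps+R_*-R_\circ$,
\[
\E C\ge\frac{R_*}{272}\,\log\frac1{4\delta}\sum_{i\ne*\,:\ 0<G_i\le R_*/16}\frac1{G_i}.
\]
\end{theorem}

\begin{remark}
Suppose that $R_*$ is bounded away from zero and that $R_*-R_\circ\le\min_{i\ne*}\Delta_i^\eps$. The second condition holds, for instance, when one expert is the regression function. Then $G_i\le3\Delta_i^\eps$, and each expert omitted from the sum has $1/\Delta_i^\eps=O(1)$. On every such instance, Theorem~\ref{th:two} is thus optimal as $\delta\to0$, up to a constant factor and $O(\log(1/\delta))$ queries per omitted expert. Larger $m$ or $p$ gives no further gain.
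\end{remark}

\section{Conclusion}

The cost of selecting the best expert from joint queries is governed by the least trace of an ellipsoid containing the normalized loss differences. With a strongly convex loss, the cost of matching that expert by aggregation is at most the sum of the inverse gaps, up to a logarithm, and pairs of queries suffice.

Several questions remain. We have not optimized the logarithms in Theorem~\ref{th:bud}. Our lower bound for selection is Gaussian, and a particular non-Gaussian instance may be easier through nonlinear dependence. We have no formula for selection with a fixed $m<K$. Finally, our two bounds for aggregation need not match when a mixture is much better than every expert.

\appendix
\bigskip
\noindent{\bf\Large Appendix: proofs}

\section{Some preliminary results}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
We work on the span of the family, where every feasible $M$ is invertible and satisfies $v_i^\top M^{-1}v_i\le1$.

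(a) For feasible $M$, the Cauchy--Schwarz inequality gives
\[
(\tr Q_q^{1/2})^2\le\tr M\cdot\tr(M^{-1}Q_q)\le\tr M .
\]
Let $Q=Q_q$ maximize $\tr Q_q^{1/2}$, and put $Q(s)=(1-s)Q+sv_iv_i^\top$ for $0\le s\le1/2$. Suppose that $Q$ has rank $k$ and that $v_i$ is outside its range. The first $k$ eigenvalues of $Q(s)$ are at least $1-s$ times those of $Q$. Since $Q(s)\succeq s(Q+v_iv_i^\top)$, the next one is at least a positive multiple of $s$. So $\tr Q(s)^{1/2}>\tr Q^{1/2}$ for small $s>0$, a contradiction.

Hence $Q$ is invertible. The derivative of $\tr Q(s)^{1/2}$ at zero is nonpositive, which reads $v_i^\top Q^{-1/2}v_i\le\tr Q^{1/2}$. Thus $(\tr Q^{1/2})Q^{1/2}$ is feasible, and its trace is $(\tr Q^{1/2})^2$.

(b) The condition $M\succeq uu^\top$ says that $|\ip ux|\le(x^\top Mx)^{1/2}$ for all $x$. It defines a symmetric convex set of vectors $u$.

(c) Take $M=\sum_iv_iv_i^\top$, then $M=\max_i\|v_i\|^2I$. For the last claim, use $v_iv_i^\top\preceq k\sum_jv_i^{(j)}v_i^{(j)\top}$.

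(d) For feasible $M$ we have $\ip{v_{i_j}}{e_j}^2\le e_j^\top Me_j$. Sum over $j$.
\end{proof}

The following device is taken from \cite{CL15}.

\begin{lemma}\label{lem:par}
Consider strategies indexed by $\delta$. Suppose that, for each distribution in a class, there is an event $\mathcal A$ of probability at least $1-\delta$ on which no output of risk above $R_*+\eps$ is made. Then there is an $(\eps,\delta)$-sound strategy with the same $m$ and $p$ and the following property. On any instance where $\E[C\mathbf 1_{\mathcal A}]\le\alpha+\beta\log(1/\delta)$ for all $\delta$, with $\alpha,\beta\ge0$, its expected cost is at most $c(\alpha+\beta\log(1/\delta))$.
\end{lemma}

\begin{proof}
Run independent copies $k=1,2,\dots$ on separate rounds, with parameters $2^{-k}\delta$. At clock time $s$, let copy $k$ play the rounds that keep its total cost at most $2^{-k}s$. Return the first output. A union bound gives soundness. If copy $k$ alone would cost $C_k$, the total cost is at most $2^kC_k$. Use this for the first copy whose event $\mathcal A$ holds. Each copy fails with probability at most $1/8$, so the expected cost is at most $\sum_k2^k8^{-(k-1)}(\alpha+\beta\log(2^k/\delta))$.
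\end{proof}

\section{Some concentration results}

Write $\hat\E$ for the mean over a pilot sample of size $n$. We use two standard facts.
\begin{itemize}
\item[(F1)] Let $\zeta$ be a Gaussian vector of dimension at most $t$, and let $n\ge ct$. With probability at least $1-2e^{-n/c}$, all affine functions $g$ of $\zeta$ satisfy $\E g^2\le2\hat\E g^2$. This is \cite[Theorem~5.39]{Ver12} applied to $(1,\zeta)$ after standardizing $\zeta$.
\item[(F2)] Suppose $|D_i|\le B$, and fix $i$, $U$ and $x>0$. With probability at least $1-e^{-x}$, every affine function $f$ of $(D_k)_{k\in U}$, clipped to $[-B,B]$, satisfies
\[
\E(D_i-f)^2\le8\,\hat\E(D_i-f)^2+cB^2\,\frac{(|U|+1)\log(2n)+x}{n}.
\]
This is \cite[Theorem~11.2]{GKKW02} with the covering bounds of Theorems~9.4 and~9.5 there.
\end{itemize}

\begin{lemma}\label{lem:reg}
With probability at least $1-\delta/2$, the predictors fitted by Algorithm~\ref{alg:est} satisfy $\E(D_i-f_{i,j})^2\le9t_j\eta^2$ for all $i\in A$ and $0\le j\le J$. The expectation is over a new data point.
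\end{lemma}

\begin{proof}
The sequence $\sigma_k$ is nonincreasing, and the greedy rule gives $\hat\E(D_i-f_{i,j})^2\le t_j\eta^2$. Clipping can only reduce this residual. Also $|U(t_j)|\le|U(\tau)|$. We allow failure probability $\delta/(4t)$ for the pilot sample with index $t$. These probabilities sum to $\delta/2$.

In the Gaussian case, apply (F1) to every $t$-tuple of the variables $D_i$. The failure probability is at most $2K^te^{-n_t/c}\le\delta/(4t)$. By the exit rule, $D_i-f_{i,j}$ is an affine function of at most $\tau$ of them, and the claim follows.

In the bounded case, apply (F2) to all $i$ and $U$, with $x=(|U|+1)\log(2K)+\log(4t/\delta)$. The total failure probability is at most $\delta/(4t)$. For $c_0$ large, the last term of (F2) is at most $B^2(|U|+1)/t$. For $t=\tau$ and $U=U(t_j)$, the exit rule bounds it by $\tau\eta^2\le t_j\eta^2$.
\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}

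Write $X_i=R_i+\ip{a_i}Z$, with $Z$ standard Gaussian and vectors $a_i$ computed from $\Sigma$. The strategy makes independent trials $k=1,2,\dots$. In trial $k$, put
\[
\ell=\ell_k=\log(2^{k+1}/\delta),\qquad\gamma=\ell^{-1/8}/2,\qquad\lambda=2\ell/(1-\gamma)^2 .
\]

\emph{Exploration.} Query all experts on $\lceil\sqrt\ell\rceil$ rounds. Let $b$ be the empirical best expert. For $i\ne b$, let $g_i$ be the empirical mean of $X_i-X_b$, and put $v_i=(a_i-a_b)/g_i$. Abandon the trial if some $g_i=0$ or if $h(v)>\ell$.

\emph{Verification.} Take the design $(n_S)$ of Theorem~\ref{th:design} for $v$. Query each $S\cup\{b\}$ on $\lceil\lambda n_S\rceil$ rounds. Let $P_t$ be the projection $P_S$ of round $t$, and put $\mathcal I=\sum_tP_t$. Then $\mathcal I\succeq\lambda v_iv_i^\top$ for all $i$.

Let $\bar Z$ be the mean of $Z$ over the exploration rounds. For each queried $i\neq b$,
\[
(X_{i,t}-X_{b,t})/g_i-1=\ip{v_i}{Z_t-\bar Z}.
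\]
So the observations determine $P_t(Z_t-\bar Z)$, and the learner can compute
\[
T_i=1+\Big\langle v_i,\ \mathcal I^{-1}\sum_tP_t(Z_t-\bar Z)\Big\rangle=\frac{R_i-R_b}{g_i}+\xi_i,\qquad
\xi_i=\Big\langle v_i,\ \mathcal I^{-1}\sum_tP_tZ_t\Big\rangle .
\]
Given the exploration, $\xi_i$ is centered Gaussian with variance $v_i^\top\mathcal I^{-1}v_i\le1/\lambda$. Output $b$ if $T_i>1-\gamma$ for all $i\ne b$. Otherwise start the next trial.

\emph{Soundness.} A suboptimal $b$ is output only if $\xi_*>1-\gamma$. This has probability at most $e^{-\lambda(1-\gamma)^2/2}=e^{-\ell_k}$, and $\sum_ke^{-\ell_k}=\delta/2$.

\emph{Cost.} Fix the instance, and let constants depend on it. A trial that is not abandoned costs at most
\[
K\lceil\sqrt\ell\rceil+\lambda\Big(h(v)+\sum_Sn_S\Big)+K2^K .
\]
Since $\sum_Sn_S\le h(v)\le\ell$, every trial costs $O(\ell^2)$.

Call a trial good if $b=*$ and, for all $i\ne*$, we have $|g_i/\Delta_i-1|\le\gamma/3$ and $\xi_i\ge-\gamma/2$. The conditions on $b$ and $g_i$ give $h(v)\le H/(1-\gamma/3)^2$, by Lemma~\ref{lem:h}(b), and $\max_i\|v_i\|^2\le V/(1-\gamma/3)^2$. For small $\delta$, such a trial is therefore not abandoned. A good trial produces an output, because $T_i\ge1-\gamma/3-\gamma/2$. By Theorem~\ref{th:design}, a good first trial costs at most
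\[
\big(2H+2\min\{H,2\sqrt{HV/\pi}\}+o(1)\big)\log(1/\delta).
\]
Gaussian tail bounds show that trial $k$ fails to be good with probability $O(\exp(-c'\ell_k^{1/4}))$, for some $c'>0$. The rest of the expected cost is thus at most $\sum_kO(\ell_{k+1}^2\exp(-c'\ell_k^{1/4}))=o(1)$.

\emph{Unknown covariance.} Begin trial $k$ with $c(K+\ell_k)$ further rounds on all experts. A rescaled sample covariance $\bar\Sigma$ satisfies $\Sigma\preceq\bar\Sigma\preceq\frac54\Sigma$ with probability at least $1-e^{-\ell_k}$ \cite[Theorem~5.39]{Ver12}. Compute the $a_i$ from $\bar\Sigma$. On this event, $X_i=R_i+\ip{a_i}Z$ for a centered Gaussian $Z$ with covariance at most $I$. So $\xi_i$ still has variance at most $1/\lambda$, and the total error probability is at most $\delta$.

Add this event to the definition of a good trial. Formula~\eqref{eq:H} is monotone and homogeneous in $\Gamma$, so replacing $\Sigma$ by $\bar\Sigma$ multiplies $H$ by at most $5/4$. The same computation gives $5H+cK$.\qed

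\section{Proof of Theorem~\ref{th:bud}}\label{app:bud}

\begin{lemma}\label{lem:est}
Let $\eta\le B$, and let $\bar h$ be an upper bound on the value of $h$ for the family $((D_i-\E D_i)/\eta)_{i\in A}$. With $\beta=B/\eta$, put
\[
\bar t=1+\min\{\sqrt{\bar h},r\}\ \text{ (Gaussian case)},\qquad
\bar t=\beta+\min\{(\bar h\beta^2)^{1/3},\beta\sqrt r\}\ \text{ (bounded case)}.
\]
With probability at least $1-\delta$, Algorithm~\ref{alg:est} returns values with $|\hat G_i-(R_i-R_b)|\le\eta$ for all $i\in A$. Its expected cost is at most
\[
c\log(2K)\,\log(2K\bar t/\delta)\,\big(|A|\,\bar t+\bar h\log(2\bar t)\big).
\]
\end{lemma}

\begin{proof}
\emph{Accuracy.} Condition on pilot samples for which Lemma~\ref{lem:reg} holds, and put $\ell=\log(4K/\delta)$. By telescoping, $\hat G_i$ has mean $\E D_i=R_i-R_b$. Each $f_{i,j-1}-f_{i,j}$ has second moment at most $36t_j\eta^2$. So the variance of $\hat G_i$ is at most
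\[
\sum_{j=0}^J36t_j\eta^2/N_j\le72\eta^2/(c_0\ell).
\]
In the Gaussian case, $\hat G_i$ is Gaussian. In the bounded case, the exit rule gives $\tau\ge B/\eta$. The error of $\hat G_i$ is then a sum of independent centered terms, each bounded by $4B/N_j\le4\eta/(c_0\ell)$. The Gaussian tail bound or Bernstein's inequality shows that the error exceeds $\eta$ with probability at most $2e^{-\ell}=\delta/(2K)$. A union bound over $i$ completes this part.

\emph{The pivots.} Fix a pilot index $t$. Write an optimal matrix for the family as $\sum_k\phi_k\phi_k^\top$. The $\phi_k$ are random variables with $\sum_k\E\phi_k^2\le\bar h$. Almost surely, each $(D_i-\E D_i)/\eta$ is a fixed linear combination of them, with coefficient vector of norm at most one.

Evaluate all these variables on the pilot sample and center them empirically. This gives vectors $\hat\phi_k$ and $\hat v_i$ in $\mathbb R^{n_t}$, which we equip with the empirical inner product. The linear relations are preserved, so $\sum_k\hat\phi_k\hat\phi_k^\top$ is feasible for $\hat v$. Hence $\E h(\hat v)\le\bar h$.

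The greedy rule is Gram--Schmidt orthogonalization of the $\hat v_i$, and $\sigma_k$ is the inner product of the $k$th pivot with the $k$th orthonormal vector. Lemma~\ref{lem:h}(d) gives
\begin{equation}\label{eq:piv}
\E\sum_k\sigma_k^2\le\bar h .
\end{equation}

\emph{The exit time.} The $\hat v_i$ span at most $r$ dimensions, so $|U(t)|\le\min\{r,\sum_k\sigma_k^2/t\}$. By Markov's inequality, $|U(t)|\le\min\{r,8\bar h/t\}$ with probability at least $7/8$. For $t\ge c\bar t$, this implies the exit condition in both cases. The pilot samples are independent, so $\Prob(\tau>2^kc\bar t)\le8^{-k}$.

It follows that $\E[\tau\log(2K\tau/\delta)]\le c\bar t\log(2K\bar t/\delta)$, and that the expected number of pilot samples is at most $c\log(2\bar t)$. Whether a pilot sample is drawn depends only on the earlier ones. Summing \eqref{eq:piv} over those drawn shows that the last one satisfies $\E\sum_k\sigma_k^2\le c\bar h\log(2\bar t)$.

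\emph{Cost.} The pilot samples cost at most $c|A|\tau\log(2K\tau/\delta)$. The other rounds cost at most $cJ\ell$ times
\[
|A|t_0+2\sum_{j\ge1}t_j|U(t_{j-1})|\le|A|\tau+\sigma_1^2+4\sum_k\ \sum_{j\geq1:\,t_{j-1}<\sigma_k^2}t_{j-1}\le|A|\tau+9\sum_k\sigma_k^2 .
\]
Taking expectations proves the lemma.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:bud}.}
Let $\mathcal A$ be the event that every call to Algorithm~\ref{alg:est} is accurate. It has probability at least $1-\delta$. An accurate phase $k$ keeps $*$, and keeps only experts with gap at most $4\eta_k$. So any output on $\mathcal A$ has gap at most $\eps$.

Suppose that phase $k$ is played and that all earlier calls were accurate. Then $\Delta_i^\eps\le8\eta_k$ for all $i\in A$. In particular, there are at most $c\mathcal L$ such phases. Put $v_i=(X_i-X_*-\Delta_i)/\Delta_i^\eps$ for $i\neq*$, and $v_*=0$. Then
\[
(D_i-\E D_i)/\eta_k=(\Delta_i^\eps v_i-\Delta_b^\eps v_b)/\eta_k .
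\]
By Lemma~\ref{lem:h}(b), we may take $\bar h=256H_\eps$ in Lemma~\ref{lem:est}. Call the resulting value $\bar t_k$. Since $\log(2\bar t_k)\le c\mathcal L$, the conditional expected cost of the phase is at most
\[
c\mathcal L^2\log(1/\delta)\,\big(|A|\bar t_k+\mathcal LH_\eps\big).
\]
We have $|A|\le2|A\setminus\{*\}|$, and expert $i$ takes part only while $\eta_k\ge\Delta_i^\eps/8$. In the Gaussian case, $\bar t_k$ does not depend on $k$, so $\sum_k|A|\bar t_k\le c\mathcal LW$. In the bounded case, $\bar t_{k+1}\ge2^{2/3}\bar t_k$. Each expert's contribution is then dominated by its last phase, and $\sum_k|A|\bar t_k\le cW$. Thus $\E[C\mathbf 1_{\mathcal A}]\le c\mathcal L^4(H_\eps+W)\log(1/\delta)$, and Lemma~\ref{lem:par} applies.\qed

\section{Proof of Theorem~\ref{th:two}}\label{app:two}

Take $B=1$. Consider a match at stage $j$ with $n$ rounds, loss difference $D$, and $s=\E D^2$. Both $D$ and $D^2$ are bounded by $1$ in absolute value and have variance at most $s$. By Bernstein's inequality, with conditional probability at least $1-4e^{-\ell}$, both empirical means have error at most
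\[
\sqrt{2s\ell/n}+2\ell/n\le\beta_j\max(s,\eta),\qquad\beta_j=4c_0^{-1/2}(2/3)^{j/2}.
\]
Choose $c_0$ so that $\sum_j\beta_j\le1/40$. Each phase has fewer than $K$ matches. Hence these bounds hold for all matches on an event $\mathcal A$ of probability at least $1-\delta$. We work on $\mathcal A$.

The width of each match is within a factor $2$ of $\max(s,\eta)$. The stages along a path are strictly increasing, so
\begin{equation}\label{eq:path}
|\hat G_i-(R_i-R_b)|\le2w_i\sum_j\beta_j\le w_i/20 .
\end{equation}
Since $R_*\le R_b$, expert $*$ survives every phase. Since $\hat G_*\ge0$, we get $R_b-R_*\le w_*/20\le w/20$. If $i'$ lies on the path of a survivor $i$, then $\hat G_{i'}\le\hat G_i\le w/20$ and $w_{i'}\le w_i\le w$. By \eqref{eq:path},
\[
\Delta_{i'}\le\hat G_{i'}+w_{i'}/20+R_b-R_*\le3w/20 .
\]

If $w>2\eta$, the chosen match has $\max(s,\eta)\ge w/2>\eta$, so $s\ge w/2$. By \eqref{eq:mid}, its midpoint has risk at most $R_*+3w/20-w/2<R_*$. If $w\le2\eta$, all survivors, including $b$, have gap at most $\eta/2$. The output $F_b$ is then correct, whether $\eta\le\eps$ or $A=\{*\}$.

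It also follows that expert $i$ takes part in phase $k$ only if $2^{-k}\ge\Delta_i^\eps/2$. Stage $j$ has at most $2^{1-j}|A|$ matches, so a phase costs at most $c|A|\ell/\eta$. Use $|A|\le2|A\setminus\{*\}|$ and sum the geometric series over the phases of each expert. This gives the stated bound. Lemma~\ref{lem:par} gives the version in expectation.\qed

\section{Proof of lower bounds}

We may assume $\E C<\infty$, so that the strategy stops almost surely. Let $N_S$ be the number of rounds in which $S$ is queried, and $N_i$ the number of queries to expert $i$. For instances $\Prob$ and $\Prob'$, let $d_S$ be the Kullback--Leibler divergence between the laws of one observation of $S$. The chain rule and data processing give, for any event $\mathcal E$ determined at the stopping time,
\begin{equation}\label{eq:kl}
\sum_S\E[N_S]\,d_S\ge\mathrm{kl}\big(\Prob(\mathcal E),\Prob'(\mathcal E)\big),
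\end{equation}
where $\mathrm{kl}$ is the binary divergence; see \cite[Lemma~1]{KCG16}. We use $\mathrm{kl}(1-\delta,\delta)\ge\log\frac1{2.4\delta}$ and $\mathrm{kl}(\frac12,\delta)\ge\frac12\log\frac1{4\delta}$.

\subsection{Proof of Theorem~\ref{th:low}}

Write $X_i=R_i+\ip{a_i}Z$ with $Z$ standard Gaussian, and put $v_i=(a_i-a_*)/\Delta_i$. Then $H=h(v)$. Let $\Pi_S$ be the projection onto $\operatorname{span}(a_i:i\in S)$, and put $\mathcal I=\sum_S\E[N_S]\Pi_S$. Since $\tr\Pi_S\le|S|$, we have $\tr\mathcal I\le\E C$.

Shift the mean of $Z$ to $\theta$. This preserves $\Sigma$. An observation of $S$ is a function of $\Pi_SZ$, so $d_S\le\frac12\theta^\top\Pi_S\theta$. The difference $R_i-R_*$ becomes $\Delta_i(1+\ip{v_i}\theta)$, so $*$ becomes suboptimal when $\ip{v_i}\theta<-1$. For such $\theta$, apply \eqref{eq:kl} to the event that $*$ is output. This gives $\theta^\top\mathcal I\theta\ge2\kappa$, where $\kappa=\log\frac1{2.4\delta}$.

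By homogeneity, $\theta^\top\mathcal I\theta\ge2\kappa\ip{v_i}\theta^2$ for every $\theta$ and every $i$. So $\mathcal I/(2\kappa)$ is feasible in the definition of $h(v)$, and $\E C\ge2\kappa H$.\qed

\subsection{Proof of Lemma~\ref{lem:learn}}

Let $\Delta=0.1$ and $n=\lfloor r/4\rfloor$. Draw $a_2,\dots,a_K$ independently from $N(0,I_r)$, once and for all. Put $X_1=0$ and $X_i=\Delta+\ip{a_i}Z$, with $Z\sim N(0,I_r)$. Let $\Prob_0$ be the resulting law, averaged over the vectors $a_i$. Let $\Prob_i$ be the same law with $R_i=-\Delta$.

Reveal $Z_t$ after each round, and stop the transcript before the $(n+1)$th query to $i$. Let $\mathbf Z$ be the $n\times r$ matrix of the vectors $Z_t$ at the first $n$ queries to $i$, completed by independent copies if needed. Its rows are independent standard Gaussians, because $S_t$ is chosen before $Z_t$ is drawn.

Only the observations of $i$ have different conditional laws under $\Prob_0$ and $\Prob_i$. Their conditional divergences depend only on $\mathbf Z$. They add up to at most the divergence between $N(\Delta\mathbf 1,\mathbf Z\mathbf Z^\top)$ and $N(-\Delta\mathbf 1,\mathbf Z\mathbf Z^\top)$. By the formula for the mean of an inverse Wishart matrix, the transcripts have divergence at most
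\[
2\Delta^2\,\E\,\mathbf 1^\top(\mathbf Z\mathbf Z^\top)^{-1}\mathbf 1=\frac{2\Delta^2n}{r-n-1}\le\Delta^2 .
\]
Pinsker's inequality and soundness under $\Prob_i$ give $\Prob_0(\text{output }1,\ N_i\le n)\le0.01+\Delta/\sqrt2$. Soundness under $\Prob_0$ then gives $\Prob_0(\text{stop},\ N_i\le n)\le0.1$.

The event $\mathcal G=\{\max_i\|a_i\|^2\le4r\}$ has probability at least $1-Ke^{-0.8r}\ge3/4$. On it, $H\le400r^2$ by Lemma~\ref{lem:h}(c). We may assume that the strategy stops almost surely on these instances. Then $\Prob_0(\mathcal G,\ N_i>n)\ge1/2$ for every $i\ge2$. Hence $\E_0[C\mathbf 1_{\mathcal G}]\ge(K-1)r/8$, and some instance in $\mathcal G$ has at least this expected cost.\qed

\subsection{Proof of Lemma~\ref{lem:cap}}

By Hoeffding's inequality for random sign vectors, there are unit vectors $a_1,\dots,a_K$ in dimension $O(m^2\log K)$ with $|\ip{a_i}{a_j}|\le1/(2m)$ for $i\ne j$. Put $X_i=R_i+\ip{a_i}Z$, with all gaps equal to $\Delta$. Lemma~\ref{lem:h}(c) gives the bound on $H$.

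By diagonal dominance, any set of at most $m$ losses has covariance at least $I/2$. Lowering $R_i$ by $2\Delta$ therefore gives $d_S\le4\Delta^2\mathbf 1\{i\in S\}$, and it makes $*$ suboptimal. By \eqref{eq:kl}, $4\Delta^2\,\E N_i\ge\log\frac1{2.4\delta}$. Sum over $i\ne*$.\qed

\subsection{Proof of Theorem~\ref{th:lowagg}}

Let $I$ be the index set of the sum, which we may assume is nonempty. Let $\hat w$ be the output weights, and put $\kappa=\frac12\log\frac1{4\delta}$. If each data point is modified independently with probability $\alpha\le1/2$, then $d_S\le-\log(1-\alpha)\le2\alpha$ for every $S$. We use two such modifications.

First let $i\in I$ satisfy $\Prob(\hat w_i\le R_*/4)\ge1/2$. With probability $\alpha=4G_i/R_*$, replace $F_i$ by $Y$. This lowers $R_i$ by at least $\alpha R_*$. The loss is $2$-Lipschitz, so the risk of a mixture with $w_i\le R_*/4$ drops by at most $\alpha R_*/2$. Such a mixture now has excess risk at least
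\[
R_\circ-R_i+\alpha R_*/2=\eps+G_i>\eps .
\]
Only sets containing $i$ are affected. So \eqref{eq:kl} gives $\E N_i\ge\kappa R_*/(8G_i)$.

Every other $i\in I$ has $\E\hat w_i>R_*/8$, so there are at most $8/R_*$ of them. Let $j$ minimize $G_j$ over $I$. For some $i\in\{*,j\}$ we have $\Prob(\hat w_i\le1/2)\ge1/2$. With probability $\alpha=8G_j\le1/2$, replace the data point by one where $Y=F_i=1$ and all other forecasts are $0$. A mixture with $w_i\le1/2$ now has excess risk at least
\[
(1-\alpha)(R_\circ-R_i)+\alpha/4\ge\eps+G_j>\eps .
\]
There are at most $C$ rounds, so \eqref{eq:kl} gives $\E C\ge\kappa/(16G_j)$. Adding the two groups of experts,
\[
\kappa\sum_{i\in I}\frac1{G_i}\le\frac8{R_*}\,\E C+\frac8{R_*}\cdot16\,\E C=\frac{136}{R_*}\,\E C ,
\]
which is the claim.\qed

\end{document}
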